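\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Dense coding and the optimal safety of the sending station}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In dense coding \cite{BW} the message is carried by a quantum state, but
the operation that writes it is set by a classical device, and this device
can leak. Kazakov \cite{Kazakov} noticed that if Alice's system has
dimension $n$ and the shared state has Schmidt rank $p<n$, then a group of
unitary matrices with $(n-p)^2$ parameters conserves the state. He proposed
to mask the setting of the sending station by a random element of this
group, but did not estimate the resulting protection. Later work has treated
leaky transmitters in key distribution \cite{TCL}, leaky circuits \cite{LRR}
and dense coding with an intercepted signal \cite{WLH}. As far as we know,
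the leak that a dense coding station can withstand has not been determined.

In this note we determine it up to an absolute constant factor. The
eavesdropper obtains $\ell$ bits about the state of the station and later
learns the whole key, as in bounded-storage and incompressible cryptography
\cite{ADR}, \cite{Dz}, \cite{GWZ}. For $M\geq n$ messages we prove that her
advantage against the best scheme is of order $\min\{1,\ell M/n^2\}$. We
also find the optimal order for a prescribed state with $p\leq n/2$ equal
Schmidt coefficients.

\section{Main considerations}
Let $L=L_A\otimes L_B$ be finite-dimensional, with $\dim L_A=n\geq2$. A
{\it scheme} with $M\geq2$ messages starts from a random {\it key} $K$,
independent of the message and known to Alice and Bob. The key fixes a pure
initial state $\Psi_0\in L$ and mutually orthogonal projectors
$\Pi_1,\dots,\Pi_M$, which Bob measures. To send the message $m$, Alice
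draws a unitary matrix $U$ on $L_A$ from a distribution depending on $K$ and
$m$, and loads it into the station. We require decoding without error:
\begin{equation}\label{decode}
\Pi_m(U\otimes I_B)\Psi_0=(U\otimes I_B)\Psi_0 .
\end{equation}
The state of the station is the classical description of $U$. All maps are
assumed measurable.

For an integer $\ell\geq1$, an {\it $\ell$-bit leak} is a classical channel
$U\to Y$, chosen without knowledge of $K$ and $m$, whose mutual information
$I(U;Y)$ is at most $\ell$ bits for every input distribution. This includes
every function of $U$ with $2^\ell$ values, even one that depends on
unlimited random data kept by the eavesdropper Eve. It also includes noisy
analogue readings of capacity at most $\ell$. After the transmission $U$ and
Alice's private randomness are erased, and Eve is given $K$. Her
{\it advantage} $\Delta(\ell)$ is the supremum, over all $\ell$-bit leaks
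and all pairs $m,m'$, of the total variation distance between the
distributions of $(K,Y)$ for the messages $m$ and $m'$. Her computing power
is not restricted.

The late disclosure of the key is what makes the question nontrivial. If Eve
knew $K$ in advance, she could compute $m$ from $U$ and leak one bit of it.
If she never learned $K$, a one-time pad would be enough.

We prove two statements. Let $\rho_B$ be Bob's reduced state in $\Psi_0$.

\medskip\noindent
{\bf A.} {\it Let $\nu\geq1$. Every scheme in which $\tr\rho_B^2\leq1/\nu$
for all keys satisfies}
\begin{equation}\label{lower}
\Delta(\ell)\geq\frac1{400}
\min\Bigl\{1,\ \frac{\ell\sqrt{\nu M}}{n^{3/2}}\Bigr\}.
\end{equation}

\noindent
{\bf B.} {\it Let $n\geq2p$ and $n\leq M\leq np$. There is a scheme with $M$
messages whose initial states have $p$ equal Schmidt coefficients and which
satisfies, for all $\ell$,}
\begin{equation}\label{upper}
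\Delta(\ell)\leq7000\,\frac{\ell\sqrt{pM}}{n^{3/2}} .
\end{equation}

For such states $\nu=p$. Since also $\Delta\leq1$, the two bounds agree up
to a constant factor. They also settle the problem in which the initial
state can be chosen freely.

\medskip\noindent
{\bf C.} {\it Let $n\leq M\leq n^2$, and let $\Delta_*(\ell)$ be the infimum
of $\Delta(\ell)$ over all schemes with $M$ messages, with any $L_B$ and any
pure initial states. Then}
\begin{equation}\label{law}
\frac1{400}\min\Bigl\{1,\frac{\ell M}{n^2}\Bigr\}\leq\Delta_*(\ell)
\leq10^4\min\Bigl\{1,\frac{\ell M}{n^2}\Bigr\}.
\end{equation}

To deduce C, fix a key and one outcome state $\psi_m$ for each message.
Taking the trace over $L_A$ in $\sum_m|\psi_m\rangle\langle\psi_m|\leq I$
gives $M\rho_B\leq nI_B$, which is the bound of \cite{WCSG}. Hence A applies
with $\nu=M/n$ and gives the left inequality. For the right one put
$p=\lceil M/n\rceil\leq2M/n$. If $n\geq2p$, use B. Otherwise $M/n^2>1/4$,
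and the standard protocol \cite{BW} satisfies the inequality because
$\Delta\leq1$.

Statement A is proved in Section 3. Section 4 describes the scheme for B,
and Sections 5--7 prove its safety. For matrices, $\|\cdot\|_2$ and
$\langle\cdot,\cdot\rangle$ denote the Hilbert--Schmidt norm and scalar
product. Integrals over groups are taken with the Haar probability measure.
A {\it Gaussian matrix} is a complex $n\times n$ matrix with density
$\pi^{-n^2}e^{-\|G\|_2^2}$.

\section{The initial state and the unavoidable leak}
Eve will point to a random matrix that is unusually well aligned with $U$.
The idea of describing a vector by an aligned member of a random list is
taken from Raz's protocol \cite{Raz}.

Put $h=\ell\ln2$ and $\hat U=U/\sqrt n$, so that $\|\hat U\|_2=1$. Eve
prepares independent Gaussian matrices $G_1,\dots,G_{2^\ell-1}$. The leak
reports the first $j$ with $|\langle\hat U,G_j\rangle|^2\geq h$, or $j=0$ if
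there is none. This is an $\ell$-bit leak. The variables
$|\langle\hat U,G_j\rangle|^2$ are exponential with mean one. So for every
$U$ the event $j\neq0$ has the same probability,
\[
1-(1-2^{-\ell})^{2^\ell-1}\geq1/2 .
\]
On this event the selected matrix $G$ is Gaussian conditioned on
$|\xi|^2\geq h$, where $\xi=\langle\hat U,G\rangle$.

Once the key is known, Eve can form the linear map
$JG=(G\otimes I_B)\Psi_0$ and the positive operators
$A_m=J^\dagger\Pi_mJ$ on the space of matrices. The Schmidt decomposition
gives $JJ^\dagger=I_A\otimes\rho_B$. Therefore
\[
\sum_m\|A_m\|_2^2\leq\sum_m\tr\Pi_m(I_A\otimes\rho_B^2)\leq n/\nu .
\]
Put $b=\sqrt{2n/(\nu M)}$. For each key at least half of the messages have
$\|A_m\|_2\leq b$. Hence we can fix one $m$ for which this holds with
probability at least $1/2$ over the key. We call these keys {\it good} and
write $A=A_m$. By (\ref{decode}),
\begin{equation}\label{cases}
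\langle\hat U,A\hat U\rangle=1/n\ \text{ if $m$ is sent},\qquad
A\hat U=0\ \text{ if $m'\neq m$ is sent}.
\end{equation}

For real $\tau$ put $\zeta=\langle\hat U,(I-i\tau A)^{-1}\hat U\rangle$. Its
real part is positive. We claim that
\begin{equation}\label{char}
\E\bigl[e^{i\tau\langle G,AG\rangle}\,\big|\,|\xi|^2\geq h\bigr]
=\frac{e^{w}}{\det(I-i\tau A)},\qquad w=h(1-1/\zeta).
\end{equation}
Indeed, integrate $\exp(-\langle G,(I-i\tau A)G\rangle)$ over the
coordinates orthogonal to $\hat U$. The result is a constant times
$e^{-|\xi|^2/\zeta}$, because $1/\zeta$ is the corresponding Schur
complement. Restricting to $|\xi|^2\geq h$ thus multiplies the full Gaussian
mean $1/\det(I-i\tau A)$ by $e^{-h/\zeta}$. Division by the probability
$e^{-h}$ gives (\ref{char}).

Choose $\tau=\frac1{10}\min\{1/b,\,n/h\}$ and put $x=\tau h/n\leq1/10$. If
$m'$ is sent, then $\zeta=1$ and $w=0$. If $m$ is sent and the key is good,
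the spectral decomposition of $A$ and (\ref{cases}) give
\[
\zeta-1=\frac{i\tau}{n}(1+\varepsilon),\qquad
|\varepsilon|\leq\tau b\leq0.1,\qquad
|\zeta-1|\leq\frac\tau n\leq\frac1{10\ln2}<0.145 .
\]
Thus $w=ix(1+\varepsilon)/\zeta$ and $|w-ix|\leq0.29x$. Moreover
$|e^w-1-w|\leq|w|^2\leq0.17x$, so that $\operatorname{Im}e^w\geq x/2$. For a
good key we also have
$|\det(I-i\tau A)|^{-1}\geq e^{-\tau^2b^2/2}\geq0.99$.

If the key is good and $j\neq0$, Eve computes
\[
Z=\operatorname{Im}\Bigl(e^{i\tau\langle G,AG\rangle}\,
\frac{\det(I-i\tau A)}{|\det(I-i\tau A)|}\Bigr).
\]
Otherwise she puts $Z=0$. The mean of $Z$ is zero for the message $m'$ and
at least $\frac12\cdot\frac12\cdot0.99\cdot\frac x2$ for the message $m$.
Since $|Z|\leq1$, we obtain $\Delta(\ell)\geq0.99x/16$. Finally,
\[
x=\frac1{10}\min\Bigl\{1,\frac h{nb}\Bigr\}
\geq0.049\min\Bigl\{1,\frac{\ell\sqrt{\nu M}}{n^{3/2}}\Bigr\},
\]
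and (\ref{lower}) follows.

\section{Set of the message-conserving matrices}
From now on $n\geq2p$ and $n\leq M\leq np$. We enlarge the conserving group
of \cite{Kazakov} by phase shifts, which change the outcome state but keep
the message. We also add a secret rotation on Bob's side. Put
\[
D=\max\{1,\lfloor np/(4M)\rfloor\},\quad
r_-=\lfloor p/D\rfloor,\quad r=\lceil p/D\rceil,\quad
n_0=\lfloor n/D\rfloor .
\]
Then $np/(8M)\leq D\leq p$, $r\leq2p/D$ and $n_0\geq2r_-\geq r$. The number
that will measure the safety is
\begin{equation}\label{N}
N=\frac n{r\sqrt D},\qquad \frac{n^{3/2}}{\sqrt{32pM}}\leq N\leq n .
\end{equation}

Fix an orthonormal basis $e_1,\dots,e_n$ of $L_A$. Let $H$ be the span of
$e_1,\dots,e_p$, and let $\Psi_*=p^{-1/2}\sum_{j\leq p}e_j\otimes|j\rangle$.
Divide these $p$ vectors into $D$ blocks $\{e_{a,j}:0\leq j<r_a\}$, where
$a\in\mathbb Z_D$ and $r_-\leq r_a\leq r$. Let $H_a$ be the span of a block
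and $P_a$ the projector on it. The {\it message-conserving matrices} form
the group
\[
\Gamma=U(1)^D\times U(n-p).
\]
Its elements multiply each $H_a$ by a phase and act on $H^\perp$ by an
arbitrary unitary matrix.

The code is a block version of the usual shift and phase code \cite{BW},
\cite{WCSG}. Choose orthonormal vectors $e'_{a,j}\in L_A$, where
$a\in\mathbb Z_D$ and $j\in\mathbb Z_{n_0}$. For a triple $m=(u,v,z)$ with
$u\in\mathbb Z_D$, $v\in\mathbb Z_{n_0}$ and $z\in\{0,\dots,r_--1\}$, fix a
unitary matrix $W_m$ such that
\[
W_me_{a,j}=e^{2\pi izj/r_a}\,e'_{a+u,\,j+v}.
\]
This is possible because $r_a\leq n_0$. The number of triples is $Dn_0r_-$.
It equals $np\geq M$ if $D=1$, and it is at least $np/(4D)\geq M$ if $D>1$.
We keep $M$ of them. For $m\neq m'$ and all $a,a'$ we have
\begin{equation}\label{orth}
\tr(P_aW_m^\dagger W_{m'}P_{a'})=0 .
\end{equation}
This is clear for $a\neq a'$. For $a=a'$ and $(u,v)\neq(u',v')$ every
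diagonal term vanishes. In the remaining case the trace is
$\sum_{j<r_a}e^{2\pi i(z'-z)j/r_a}=0$.

The scheme is as follows. The key is a pair $K=(T,R)$ of independent
Haar-distributed matrices in $U(n)$. Alice draws $g$ from the Haar measure
on $\Gamma$, and
\begin{equation}\label{scheme}
\Psi_0=(R^\dagger\otimes I_B)\Psi_*,\qquad U=TW_m\,g\,R .
\end{equation}
The outcome state lies in the span of the vectors
$(TW_mP_a\otimes I_B)\Psi_*$, $a\in\mathbb Z_D$. Let $\Pi_m$ project on this
span. The spans are mutually orthogonal by (\ref{orth}), so
(\ref{decode}) holds.

A secret initial state and a random conserving matrix would not be enough by
themselves. To see this, let $T=I$ and $g\in U(n-p)$, and take two triples
with $W_me_1\perp W_{m'}e_1$. Eve leaks the sign of
$\operatorname{Re}\langle e_1,U^\dagger W_me_1\rangle$ and later compares it
with the sign of $\operatorname{Re}\langle e_1,R^\dagger e_1\rangle$. If $m$
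is sent, the signs agree. If $m'$ is sent, the vectors $U^\dagger W_me_1$
and $R^\dagger e_1=U^\dagger W_{m'}e_1$ form a uniformly distributed
orthonormal pair, and the signs agree with probability $1/2$. Thus one bit
would already give $\Delta(1)\geq1/2$.

\section{The number of invariant vectors}
We use the following facts from representation theory \cite{GW},
\cite{Koike}. For a partition $\lambda$ of $k$, let $[\lambda]$ be the
irreducible representation of the symmetric group $S_k$, and let
$\chi_\lambda$ be its dimension. Schur--Weyl duality gives
$(\mathbb C^n)^{\otimes k}=\bigoplus_\lambda
S_\lambda(\mathbb C^n)\otimes[\lambda]$, with
\begin{equation}\label{content}
d_\lambda(n)=\dim S_\lambda(\mathbb C^n)
=\frac{\chi_\lambda}{k!}\prod_{(i,j)\in\lambda}(n+j-i).
\end{equation}
The nontrivial irreducible representations of $U(n)$ in which scalars act
trivially have highest weights
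$(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$. Here $\lambda$ and
$\mu$ are partitions of the same $k\geq1$, with at most $n$ rows in total.
We denote them by $(\pi_{\lambda\mu},V_{\lambda\mu})$ and their dimensions
by $d_{\lambda\mu}$. Let
$\mathcal T_k\subset L_A^{\otimes k}\otimes\bar L_A^{\otimes k}$ be the
space of {\it traceless} tensors, which are annihilated by every contraction
of an unbarred index with a barred one. Under $U(n)\times S_k\times S_k$ it
decomposes as
\begin{equation}\label{traceless}
\mathcal T_k=\bigoplus_{|\lambda|=|\mu|=k}
V_{\lambda\mu}\otimes[\lambda]\otimes[\mu].
\end{equation}

Let $\iota_{\lambda\mu}$ be the dimension of the space of $\Gamma$-invariant
vectors in $V_{\lambda\mu}$. We show that
\begin{align}
\iota_{\lambda\mu}&\leq\chi_\lambda\chi_\mu\,(r^2D)^k,\label{inv1}\\
\iota_{\lambda\mu}&\leq(3/4)^{\min\{k,n\}}\,d_{\lambda\mu}.\label{inv2}
\end{align}

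Let $Q$ be the orthogonal projector on $\mathcal T_k$. It commutes with
$U(n)\times S_k\times S_k$. It annihilates every tensor that contains the
factor $\delta=\sum_{j\leq n}e_j\otimes\bar e_j$, since inserting $\delta$
is adjoint to a contraction. Write $\delta=\delta_H+\delta_\perp$ according
to $L_A=H\oplus H^\perp$. By the first fundamental theorem of invariant
theory, the $U(n-p)$-invariant tensors are spanned by products of copies of
$\delta_\perp$ with tensors over $H$ and $\bar H$. Substituting
$\delta_\perp=\delta-\delta_H$, we write any such tensor as an element of
$H^{\otimes k}\otimes\bar H^{\otimes k}$ plus terms annihilated by $Q$. So
$Q$ maps $H^{\otimes k}\otimes\bar H^{\otimes k}$ onto the
$U(n-p)$-invariant part of $\mathcal T_k$. Comparing the components of type
$[\lambda]\otimes[\mu]$, we conclude that {\it the $U(n-p)$-invariant part
of $V_{\lambda\mu}$ is a quotient of the $U(p)$-module
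$S_\lambda(H)\otimes\overline{S_\mu(H)}$.}

It follows that
$\iota_{\lambda\mu}\leq\sum_\omega c_\lambda(\omega)c_\mu(\omega)$, where
$c_\lambda(\omega)$ is the multiplicity of the weight $\omega=(\omega_a)$ of
$U(1)^D$ in $S_\lambda(H)$. There are at most $D^k$ such weights. The
subspace of weight $\omega$ in $H^{\otimes k}$ is generated, as an
$S_k$-module, by $\bigotimes_aH_a^{\otimes\omega_a}$, whose dimension is at
most $r^k$. It is therefore a quotient of $r^k$ copies of the regular
representation, and $c_\lambda(\omega)\leq r^k\chi_\lambda$. This proves
(\ref{inv1}).

It also follows that $\iota_{\lambda\mu}\leq d_\lambda(p)d_\mu(p)$. In
proving (\ref{inv2}) we may thus assume that both partitions have at most
$p$ rows. For the highest weight $(\alpha_1,\dots,\alpha_n)$, Weyl's formula
reads
\[
d_{\lambda\mu}=\prod_{i<j}\frac{\alpha_i-\alpha_j+j-i}{j-i}.
\]
Since $n\geq2p$, we have $\alpha_i=\lambda_i$ for $i\leq p$, while
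$\alpha_j\leq\lambda_j$ for all $j$. So the factors with $i\leq p$ have
product at least $d_\lambda(n)$. The factors with $i>p$ have product
$d_\mu(n-p)\geq d_\mu(p)$. By (\ref{content}),
\[
\frac{\iota_{\lambda\mu}}{d_{\lambda\mu}}
\leq\frac{d_\lambda(p)}{d_\lambda(n)}
=\prod_{(i,j)\in\lambda}\frac{p+j-i}{n+j-i}.
\]
Every factor lies in $(0,1)$. The first $\min\{k,n\}$ boxes, read row by
row, have $j-i\leq n$, and their factors are at most $(p+n)/(2n)\leq3/4$.
This proves (\ref{inv2}).

\section{The Fourier coefficients of the leak}
After the leak, Eve's knowledge of $U$ is a probability density $f$ on
$U(n)$. Put $\hat f_{\lambda\mu}=\int f(U)\pi_{\lambda\mu}(U)\,dU$. We show
that {\it if $f\leq e^s$, then for every $k\geq1$}
\begin{equation}\label{level}
\sum_{|\lambda|=|\mu|=k}\chi_\lambda\chi_\mu\|\hat f_{\lambda\mu}\|_2^2
\leq\Bigl(\frac{e^2\max\{s,k\}}{n}\Bigr)^{2k}.
\end{equation}

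Bounding the low Fourier levels of a short message by hypercontractivity is
a known method \cite{GKKRW}, \cite{KR}; on the unitary group it was used in
\cite{AGL}. The idea of transferring Gaussian hypercontractivity to the
group is due to Ellis, Kindler, Lifshitz and Minzer \cite{EKLM}, who use the
Gram--Schmidt process. Their sharp level inequality is stated for
$s\leq c\sqrt n$. We need $s$ up to order $n$, so we derive (\ref{level})
directly from the polar decomposition.

For any matrix $X$ let $\theta(X)=Q(X^{\otimes k}\otimes\bar X^{\otimes k})Q$,
regarded as an operator on $\mathcal T_k$. Put $B=\int f(U)\theta(U)\,dU$.
By (\ref{traceless}), the left side of (\ref{level}) is $\|B\|_2^2$.

Write a Gaussian matrix as $G=US$ with $S=(G^\dagger G)^{1/2}$. Then $U$ is
Haar-distributed and independent of $S$, and the distribution of $S$ is
invariant under unitary conjugation. Put $F(G)=f(U)$. Since $Q$ commutes
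with $U(n)$, we have $\theta(G)=\theta(U)\theta(S)$ and
\begin{equation}\label{BC}
\E\,F(G)\theta(G)=BC,\qquad C=\E\,\theta(S).
\end{equation}

We first bound the Hermitian operator $C$ from below. By conjugation
invariance $\E\ln S=\gamma I$, where $2n\gamma=\E\ln\det G^\dagger G$. This
determinant is a product of independent Gamma variables with shapes
$1,\dots,n$. In terms of the digamma function $\psi$,
\[
2n\gamma=\sum_{j=1}^n\psi(j)=n(\psi(n+1)-1)\geq n(\ln n-1).
\]
The logarithm of $S^{\otimes k}\otimes\bar S^{\otimes k}$ is a sum of $2k$
terms, each with mean $\gamma I$. For a unit vector $t\in\mathcal T_k$ we
apply Jensen's inequality, first to the spectral measure and then to the
mean over $S$:
\[
\langle t,Ct\rangle\geq
\exp\E\langle t,\ln(S^{\otimes k}\otimes\bar S^{\otimes k})t\rangle
=e^{2k\gamma}\geq(n/e)^k .
\]
Consequently
\begin{equation}\label{below}
\|BC\|_2\geq(n/e)^k\|B\|_2 .
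\end{equation}

Next we bound (\ref{BC}) from above. Let $\Xi=Q\Xi Q$ with $\|\Xi\|_2=1$,
and consider the polynomial $\varphi(G)=\langle\Xi,\theta(G)\rangle$ of
degree $2k$. Compute $\E|\varphi|^2$ by Wick's formula. A pairing inside
$\varphi$ or inside $\bar\varphi$ contracts a traceless tensor and gives
zero. There remain $(k!)^2$ pairings, and each gives the scalar product of
$\Xi$ with a copy of $\Xi$ with permuted indices. So
$\|\varphi\|_{L^2}\leq k!$.

Gaussian hypercontractivity \cite[Chapter 5]{Janson} states that a
polynomial of degree at most $2k$ satisfies
$\|\varphi\|_{L^q}\leq(q-1)^k\|\varphi\|_{L^2}$ for $q\geq2$. From
$0\leq F\leq e^s$ and $\E F=1$ we get $\|F\|_{L^{q/(q-1)}}\leq e^{s/q}$.
Take $\sigma=\max\{s,k\}$ and $q=1+\sigma/k$. By H\"older's inequality,
\[
|\E\,F\varphi|\leq e^{s/q}(q-1)^kk!\leq e^k(\sigma/k)^kk^k=(e\sigma)^k .
\]
Since $\Xi$ is arbitrary, $\|BC\|_2\leq(e\sigma)^k$. Together with
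(\ref{below}) this gives (\ref{level}).

\section{Safety of the sending station}
For a probability density $f$ on $U(n)$ define a function of the key,
\[
f^\Gamma(T,R)=\int_\Gamma f(TgR)\,dg .
\]
We first prove that {\it if $f\leq e^s$ and $s\geq1$, then}
\begin{equation}\label{bounded}
\|f^\Gamma-1\|_{L^1}\leq200\,s/N .
\end{equation}
The left side never exceeds 2, so we may assume $s\leq N/100$.

In the Peter--Weyl expansion of $f$, an irreducible representation $\pi$ of
dimension $d$ contributes $d\tr(\hat f_\pi^\dagger\pi(U))$. Its contribution
to $f^\Gamma$ is $d\tr(\hat f_\pi^\dagger\pi(T)P_\Gamma\pi(R))$, where
$P_\Gamma$ projects on the $\Gamma$-invariant vectors. By Schur's
orthogonality relations in $T$ and $R$, these contributions are mutually
orthogonal and have mean squares $\|\hat f_\pi\|_2^2\tr P_\Gamma$. The group
$\Gamma$ contains all scalar unitary matrices, so only the trivial
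representation and the $\pi_{\lambda\mu}$ survive. Thus
\begin{equation}\label{sum}
\|f^\Gamma-1\|_{L^2}^2=\sum_{k\geq1}\ \sum_{|\lambda|=|\mu|=k}
\iota_{\lambda\mu}\|\hat f_{\lambda\mu}\|_2^2 .
\end{equation}

For $k\leq N/(2e^2)$ we use (\ref{inv1}) and (\ref{level}). Here
$e^2\max\{s,k\}/N\leq1/2$ and $\max\{s,k\}\leq sk$, so these terms add up to
at most
\[
\sum_{1\leq k\leq N/(2e^2)}\Bigl(\frac{e^2\max\{s,k\}}N\Bigr)^{2k}
\leq\frac{e^4s^2}{N^2}\sum_{k\geq1}k^24^{1-k}\leq\frac{164\,s^2}{N^2}.
\]
For $k>N/(2e^2)$ we use (\ref{inv2}), the inequality $N\leq n$, and the
Plancherel bound
$\sum d_{\lambda\mu}\|\hat f_{\lambda\mu}\|_2^2\leq\int f^2\leq e^s$. These
terms add up to at most
\[
e^s(3/4)^{N/(2e^2)}\leq e^{-0.009N}\leq6800/N^2,
\]
because $t^2e^{-t}\leq0.55$ for $t>0$. Hence (\ref{sum}) is at most
$(84s/N)^2$, and (\ref{bounded}) follows.

Now let $f$ be any density with finite $\mathcal E(f)=\int f\ln f$. Let
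$\Omega_0=\{f\leq1\}$ and $\Omega_j=\{e^{j-1}<f\leq e^j\}$ for $j\geq1$. Put
$\beta_j=\int_{\Omega_j}f$ and $\kappa=\sum_jj\beta_j$. Omitting the terms
with $\beta_j=0$, we write $f=\sum_j\beta_jf_j$, where the density
$f_j=f1_{\Omega_j}/\beta_j$ is bounded by $e^{s_j}$ with
$s_j=1+j+\ln(1/\beta_j)$. Since $t\ln t\geq-1/e$, we have
$\kappa\leq1+1/e+\mathcal E(f)$. Gibbs' inequality, applied with the
distribution $2^{-j-1}$, gives
$\sum_j\beta_j\ln(1/\beta_j)\leq(\kappa+1)\ln2$. Applying (\ref{bounded}) to
each $f_j$, we obtain
\begin{equation}\label{entropy}
\|f^\Gamma-1\|_{L^1}\leq\frac{200}N\sum_j\beta_js_j
\leq\frac{200}N(1+\ln2)\bigl(2+1/e+\mathcal E(f)\bigr).
\end{equation}

We return to the scheme (\ref{scheme}) and take any $\ell$-bit leak. For
every message the matrix $U$ is Haar-distributed, so the distribution of $Y$
does not depend on $m$. Since $I(U;Y)$ is finite, $U$ has a conditional
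density $f_y$ given $Y=y$, and $\E\,\mathcal E(f_Y)\leq\ell\ln2$. For the
message $m$, the pair $(K,Y)$ has the density $f_y^\Gamma(TW_m,R)$ with
respect to the product of the distributions of $K$ and $Y$. By invariance of
the Haar measure, its total variation distance from this product is
$\frac12\E\|f_Y^\Gamma-1\|_{L^1}$, whatever $m$ is. The triangle inequality,
(\ref{entropy}) and (\ref{N}) now give
\[
\Delta(\ell)\leq\frac{200}N(1+\ln2)(2+1/e+\ell\ln2)
\leq\frac{1200\,\ell}N\leq7000\,\frac{\ell\sqrt{pM}}{n^{3/2}} .
\]
This proves B.

\section{Conclusion}
The best station that sends one of $M\geq n$ messages through an
$n$-dimensional system withstands a leak of order $n^2/M$ bits, even if the
key is disclosed afterwards. No choice of pure initial state, key or unitary
encoding gives a larger order. We add three remarks.

1. The number $(n-p)^2$ of parameters of the conserving group does not
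measure the protection. At the full rate $M=np$ the tolerated leak is of
order $n/p$. For $n\geq2p$ the conserving matrices of \cite{Kazakov} reach
this optimum once a random phase and a secret rotation on Bob's side are
added.

2. For a prescribed state with $p\leq n/2$ equal Schmidt coefficients,
messages can be exchanged for safety. Dividing their number by a factor
between $1$ and $p$ multiplies the tolerated leak by the square root of this
factor, up to constants, and no better exchange is possible.

3. Our results concern a classical leak and a key that is used once and
stays secret until the station is erased. We do not count the cost of
storing or implementing Haar-distributed matrices. The constants are not
optimized, and (\ref{upper}) is informative only in large dimensions.

In terms of qubits, let Alice send $a$ qubits and transmit $a+c$ bits, where
$0\leq c\leq a$. By (\ref{law}) the optimal advantage is of order
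$\min\{1,\ell\,2^{c-a}\}$, so each bit gained by dense coding halves the
scale of the tolerated leak. For $a=40$, $c=1$ and $\ell=10^4$, the bound
(\ref{upper}) with $p=2$ gives $\Delta<1.3\cdot10^{-4}$.

\end{document}
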